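\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\PQ}{\mathsf{Q}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}

\title{On comparing Hecke and KLR algebras without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster proved that the affine Hecke algebra and its weighted and
framed generalizations become isomorphic, after completion, to the
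corresponding generalizations of KLR algebras. We give one short proof
for all of these algebras, their deformations, and their cyclotomic
and steadied quotients. It needs neither a basis theorem nor a faithful
representation for any of them. We identify the two sides before the
braid relations are imposed, and then observe that the two sets of
braid relations differ by units.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $q\in\kk$ be different from $0$ and $1$.
In \cite{Web20}, Webster attaches to these data a Hecke family and a
KLR family of diagram algebras. Each family has four types, according
to whether the strands have ghosts and whether red lines are present.
\begin{center}
\smallskip
\begin{tabular}{c|c|c|l|l}
Type & ghosts & red lines & Hecke side & KLR side\\ \hline
O & no & no & affine Hecke & KLR\\
W & yes & no & weighted affine Hecke & weighted KLR\\
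F & no & yes & framed affine Hecke & affine Stendhal\\
WF & yes & yes & type WF affine Hecke & reduced weighted KLR
\end{tabular}
\smallskip
\end{center}
The algebras depend on a number $n$ of strands, on labels
$Q_1,\dots,Q_\ell$ for the red lines, and on deformation parameters
$h$ and $\Bz=(z_1,\dots,z_\ell)$. One also chooses a finite set
$U\subset\kk^\times$ containing the $Q_k$. The Hecke side is completed
at the eigenvalues in $U$, and the KLR side is built from the quiver
on $U$ with arrows $u\to qu$. Our purpose is to reprove the main
theorem of that paper
\cite[Thms.~1.6, 3.10, 4.14, 5.9 and 6.9]{Web20}. All the definitions
are recalled below.

\begin{theorem}[Webster]\label{thm:main}
Let the parameters, including a power series $b$, be as in $(*)$ of
Section~\ref{sec:coeff}.
\begin{enumerate}
\item In each of the types O, W, F and WF, the completed Hecke and KLR
algebras are isomorphic as topological $\kk[[h,\Bz]]$-algebras, by a
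map with $X_r\mapsto\sum_{\Bu}u_rb(y_r)e_\Bu$.
\item If $U$ contains $q^jQ_k$ for all $k$ and all $|j|<n$, this map
induces isomorphisms of the uncompleted cyclotomic quotients in type O
and of the uncompleted steadied quotients in types F and WF.
\end{enumerate}
\end{theorem}

Some hypothesis on $U$ is needed in (2), although it is left implicit
in \cite{Web20}. For $n=2$, $\ell=1$ and $U=\{Q_1\}$, the cyclotomic
KLR algebra is zero and the cyclotomic Hecke algebra is not.

The usual strategy is to embed both algebras in one ring of operators.
To know that the maps are embeddings, one proves a basis theorem for
each algebra. We avoid this step by postponing the braid relations,
including those that commute distant crossings. What remains is
visibly spanned by the words that never backtrack, and therefore embeds
in a skew groupoid algebra with one basis vector $\sigma_w$ for each
such word. There the two sides have the same image. Each postponed
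relation takes the form
\[
m_D\,(\sigma_D-\sigma_E)=0,
\]
where $D$ and $E$ are the two diagrams being compared and $m_D$ is a
product of one function for each crossing. The Hecke and KLR functions
differ by units, so these relations generate the same ideal. Section
\ref{sec:general} carries this out once, for all four types. After
that, each type asks only that we write down its functions.

\subsubsection*{Type O}
Without deformation, this case is due to Brundan and Kleshchev
\cite{BK}, who check the relations case by case according to the
labels, and to Rouquier \cite[\S3.2]{Rou}, who compares faithful
polynomial representations. Webster follows Rouquier. Kong and Li
\cite{KoLi} give a shorter proof of the Brundan--Kleshchev theorem by
exhibiting Hecke and KLR bases of a common algebra. The extension in
\cite{MV} also uses polynomial representations, and the recent paper
\cite{Li} passes from operators to presentations by a PBW theorem.

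We borrow a good deal from this case. Writing a crossing as an
intertwiner plus a function goes back to Kostant and Kumar \cite{KK}
and Lusztig \cite{Lus}. Rescaling intertwiners by units is common to
all the proofs just cited, and our isomorphisms are given by Webster's
formulas. Three-strand expansions like the one in Lemma
\ref{lem:relator} occur in \cite{Gut,BE,Web19,KoLi}. Our contribution
is to compare the defining relations inside an algebra where they do
not yet hold.

\subsubsection*{Type W}
Here the saving is largest. The proof in \cite{Web20} needs basis
theorems for diagrams with ghosts, one proved there and one taken from
\cite{Web19}, and it must then carry faithfulness through the
completion. For us a ghost contributes one more linear factor. We
encode diagrams by a hyperplane arrangement, a point of view taken
from \cite{WebKD}.

\subsubsection*{Types F and WF}
Red lines contribute linear factors in the same way. Type F was also
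treated by Maksimau and Stroppel \cite{MS}, by means of faithful
polynomial representations. To obtain part (2) of the theorem, we show
that the quotients are already complete. This is a diagrammatic
variant of the familiar arguments about eigenvalues of dots; compare
\cite[Lem.~2.1]{BK} and \cite[Cor.~5.3]{MS}.

\smallskip
The last section matches our topology with the one defined by the
grading, and is not used in the proof of Theorem \ref{thm:main}. The
comparisons in \cite{Web20} with Schur algebras and category
$\mathcal O$ are separate results, which we do not revisit.

\section{Crossing algebras}\label{sec:general}

\subsection{Coefficients}\label{sec:coeff}
Our standing assumptions are these.
\begin{itemize}
\item[$(*)$] Let $\KK=\kk[[h,\Bz]]$. Choose $b\in\kk[[y]]$ and
$\eta\in\kk h$ with $b(0)=1$, $b'(0)\neq0$ and
$b(y+\eta)=b(y)b(\eta)$. Put $\pq=qb(\eta)$ and $\PQ_k=Q_kb(z_k)$.
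\end{itemize}
Thus we may take $\eta=0$ and any $b$, in any characteristic. In
characteristic $0$ we may take $b=e^{\pm y}$ and any $\eta$.

Let
\[
R=\bigoplus_{\Bu\in U^n}\KK[[y_1,\dots,y_n]]\,e_\Bu,
\qquad X_i=\sum_\Bu u_i\,b(y_i)\,e_\Bu\in R,
\]
where the $e_\Bu$ are orthogonal idempotents. Let $\FF$ be the product
of the fraction fields of the summands. The group $S_n$ acts by
permuting the $y_i$ and the entries of $\Bu$. The coefficient rings of
the two families, with the ideals at which they are completed, are
\begin{align*}
C_H&=\KK[X_1^{\pm1},\dots,X_n^{\pm1}],&
I_H&=\big(h,\ \Bz,\ \textstyle\prod_{u\in U}(X_i-u)\text{ for all }i\big),\\
C_K&=\textstyle\bigoplus_\Bu\KK[y_1,\dots,y_n]\,e_\Bu,&
I_K&=(h,\ \Bz,\ y_1,\dots,y_n).
\end{align*}
The ring $R$ is the completion of both, and $I_HR=I_KR$. For $C_H$
this follows from the Chinese remainder theorem, since $b(y)-1$ is a
uniformizer of $\kk[[y]]$.

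Write $\langle f\mid\text{condition}\rangle$ for the element that
equals $f$ on those $e_\Bu$ satisfying the condition and $1$ on the
others. Put
\begin{gather*}
\Delta_{ij}=\langle y_i-y_j\mid u_i=u_j\rangle,\qquad
P_{ij}=\langle y_i-y_j-\eta\mid u_i=qu_j\rangle,\\
\Lambda_{ik}=\langle y_i-z_k\mid u_i=Q_k\rangle,\qquad
\delta_{ij}=\textstyle\sum_{u_i=u_j}e_\Bu.
\end{gather*}
We write $f\sim f'$ if $f\in R^\times f'$.

\begin{lemma}\label{lem:units}
We have $X_i-X_j\sim\Delta_{ij}$, \ $X_i-\pq X_j\sim P_{ij}$ \ and \
$X_i-\PQ_k\sim\Lambda_{ik}$.
\end{lemma}
\begin{proof}
On $e_\Bu$, each left side has the form $u_ib(y_i)-vb(s)$, where
$(v,s)$ is $(u_j,y_j)$, $(qu_j,y_j+\eta)$ or $(Q_k,z_k)$. This is a
unit if $u_i\ne v$. If $u_i=v$, it is $y_i-s$ times a series with
constant term $vb'(0)\neq0$.
\end{proof}

\subsection{Diagrams}
A {\bf diagram} consists of $n$ strands running monotonically from the
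bottom to the top of $\R\times[0,1]$. In types W and WF, we fix a real
number $g\neq0$, and each strand has a {\bf ghost}, its translate by
$g$. In types F and WF, there are vertical {\bf red lines} at
positions $\vartheta_1,\dots,\vartheta_\ell$, some of which may
coincide.

The positions of the strands trace a path in $\R^n$, well defined up
to $S_n$. Crossings occur when this path meets a {\bf wall}:
\[
x_i=x_j\quad\text{({\bf solid} walls)},\qquad\qquad
x_i=x_j+g,\quad x_i=\vartheta_k\quad\text{({\bf mixed} walls)}.
\]
We keep only the walls relevant to the type. Two ghosts cross exactly
when their strands do, and ghosts pass freely through red lines, so no
other walls are needed.

At each height we number the strands from left to right. A {\bf
chamber} is a component of the complement of the walls in
$\{x_1<\dots<x_n\}$. A {\bf crossing} $\al$ is a facet of a chamber
$\Gamma$, viewed as an arrow out of $\Gamma$. A mixed crossing leads
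to the adjacent chamber and has a reverse $\bar\al$. A solid crossing
lies in some wall $x_r=x_{r+1}$. It leads back to $\Gamma$, permutes
the strands by $s_r$, and has $\bar\al=\al$. A generic diagram
therefore gives a {\bf word}, that is, a composable sequence of
crossings, which we write with the lowest crossing on the right. Each
chamber has its own empty word.

The normals to the walls lie in a root system of type A, so a face of
codimension two in $\R^n$ lies on two or three walls. Passing from a
region adjacent to such a face to the opposite region, around one side
or the other, gives two words $D$ and $E$. We call $(D,E)$ a {\bf
move}. It either exchanges the heights of two crossings or passes
through a triple point. Reflection in a solid wall permutes the walls,
so the walls of a move are of one of four kinds:
\begin{enumerate}
\item[(i)] only mixed walls;
\item[(ii)] a wall $x_i=x_j$ and one wall involving neither $x_i$ nor $x_j$;
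\item[(iii)] a wall $x_i=x_j$ and two mixed walls exchanged by $(i\,j)$;
\item[(iv)] three solid walls.
\end{enumerate}

\subsection{The algebras}
A {\bf two-strand function} is an element $f_{12}\in\FF$ depending
only on $y_1,y_2,u_1,u_2$. We write $f_{ij}$ for the same function of
the strands $i$ and $j$.

\begin{definition}
A {\bf crossing datum} $(a,m)$ consists of a two-strand function $a$
with
\begin{equation}\label{eq:a}
a_{12}+a_{21}\in\KK,\qquad a_{12}a_{23}=a_{13}(a_{23}-a_{21}),
\end{equation}
and an element $m_\al\in\FF^\times$ for each crossing, of the
following form.
\begin{itemize}
\item For a solid crossing of strands $r$ and $r+1$, we have
$m_\al=m_{r,r+1}$, for a fixed two-strand function $m_{12}$.
\item When strand $i$ crosses the ghost of strand $j$ in one chosen
direction, $m_\al$ is a fixed two-strand function of $i$ and $j$, the
{\bf ghost factor}. In the other direction $m_\al=1$.
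\item When strand $i$ crosses a red line in one chosen direction,
$m_\al$ is a function of $y_i,u_i$ attached to that line, its {\bf red
factor}. In the other direction $m_\al=1$.
\end{itemize}
\end{definition}

The directions are chosen once and for all. For solid $\al$, put
$a_\al=a_{r,r+1}$ and $f^\al=f^{s_r}$. For mixed $\al$, put $a_\al=0$
and $f^\al=f$. Let
\[
B_\al=m_{\bar\al}\,m_\al^\al-a_\al a_\al^\al,\qquad
\partial_{ij}f=a_{ij}\,(f-f^{(i\,j)}).
\]
For solid $\al$ we also write $B_\al=B_{r,r+1}$; note that
$B_{12}=B_{21}$.

Let $C$ be one of $C_H$, $C_K$ and $R$. Put $d_{ij}=X_i-X_j$ in the
first case and $d_{ij}=\Delta_{ij}$ in the others. The datum is {\bf
defined over $C$} if $C$ contains $d_{12}a_{12}$ and all the elements
$a_\al+m_\al$ and $B_\al$. In that case $\partial_{ij}$ preserves $C$,
because $d_{ij}$ divides $f-f^{(i\,j)}$. By Lemma \ref{lem:units}, a
datum defined over $C_H$ or $C_K$ is also defined over $R$.

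\begin{definition}\label{def:A}
The {\bf crossing algebra} $A(C)$ of a datum defined over $C$ is
generated by $C$, by orthogonal idempotents $1_\Gamma$ that commute
with $C$ and sum to $1$, and by an element
$\tau_\al=1_{\Gamma'}\tau_\al1_\Gamma$ for each crossing
$\al\colon\Gamma\to\Gamma'$. The relations are
\begin{align}
\tau_\al f&=f^\al\tau_\al+a_\al(f-f^\al)\qquad(f\in C),\label{eq:dot}\\
\tau_{\bar\al}\tau_\al&=(a_\al+a_\al^\al)\tau_\al+B_\al,\label{eq:bigon}\\
\tau_D-\tau_E&=c_D\qquad\text{for each move }(D,E).\label{eq:move}
\end{align}
Here $\tau_w$ is the product along the word $w$, and idempotents are
omitted. We set $c_D=0$ unless $D$ has three crossings and the middle
one is solid. In that case $c_D=\partial_{ij}B_\al$, where $\al$ is
the lowest crossing of $D$, and $i<j$ are the numbers, at the bottom
of $D$, of the strands in the middle crossing.
\end{definition}

In pictures, the only moves with a correction term are
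\[
\begin{tikzpicture}[baseline=-3pt,very thick,scale=.65]
\draw (-1,-1) node[below]{$i$} -- (1,1);
\draw (1,-1) node[below]{$j$} -- (-1,1);
\draw[gray] (0,-1) .. controls (-1,0) .. (0,1);
\node at (-1,-.35) {$\al$};
\end{tikzpicture}
\quad-\quad
\begin{tikzpicture}[baseline=-3pt,very thick,scale=.65]
\draw (-1,-1) node[below]{$i$} -- (1,1);
\draw (1,-1) node[below]{$j$} -- (-1,1);
\draw[gray] (0,-1) .. controls (1,0) .. (0,1);
\end{tikzpicture}
\quad=\quad\partial_{ij}B_\al,
\]
where the outer lines are two strands or two ghosts.

In \cite{Web20}, the ends of diagrams range over a collection
$\mathcal D$ of configurations of points. Configurations in one
chamber are canonically isomorphic by straight-line diagrams. The
resulting algebra is thus
$\bigoplus_{x,x'\in\mathcal D}1_{\Gamma(x)}A1_{\Gamma(x')}$, where
$\Gamma(x)$ is the chamber of $x$. All our maps fix the $1_\Gamma$, so
they apply to every $\mathcal D$.

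\subsection{Postponing the moves}
Let $A^\circ(C)$ be defined like $A(C)$, but without \eqref{eq:move}.
Call a word {\bf reduced} if it has no two consecutive letters
$\bar\al\al$. As in a free group, reduced words form a groupoid under
concatenation followed by cancellation. This groupoid acts on $\FF$
through $S_n$, so we have the skew groupoid algebra
\[
L=\bigoplus_{w\text{ reduced}}\FF\sigma_w,\qquad
(f\sigma_w)(f'\sigma_{w'})=f\,w(f')\,\sigma_{ww'},
\]
where the product is $0$ if the words are not composable. We identify
$1_\Gamma$ with the basis vector of the empty word at $\Gamma$. The
algebra $L$ does not depend on the datum. Put $\ph_\al=m_\al\sigma_\al$.
The product of these along a reduced word $w$ is $\ph_w=m_w\sigma_w$,
where $m_w\in\FF^\times$ is a product of $S_n$-translates of the
$m_\al$.

\begin{lemma}\label{lem:free}
The assignment $\tau_\al\mapsto\ph_\al+a_\al$ embeds $A^\circ(C)$ in $L$.
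\end{lemma}
\begin{proof}
Relation \eqref{eq:dot} holds in $L$ because
$\ph_\al f=f^\al\ph_\al$. Relation \eqref{eq:bigon} is clear for mixed
$\al$, and for solid $\al$ it is the identity
\[
(\ph_\al+a_\al)^2=m_\al m_\al^\al+(a_\al+a_\al^\al)(\ph_\al+a_\al)-a_\al a_\al^\al .
\]
These two relations let us move coefficients to the left and shorten
any word that is not reduced. So every element of $A^\circ(C)$ is a
sum $\sum f_w\tau_w$ over reduced words, with $f_w\in C$. The image of
$\tau_w$ is $m_w\sigma_w$ plus terms with shorter words. If $w$ is a
longest word with $f_w\neq0$, then $\sigma_w$ has coefficient
$f_wm_w\neq0$ in the image of the sum.
\end{proof}

From now on we regard $A^\circ(C)$ as a subalgebra of $L$.

\begin{lemma}\label{lem:relator}
For every move, $\tau_D-\tau_E-c_D=m_D(\sigma_D-\sigma_E)$ in $L$.
\end{lemma}
\begin{proof}
The diagrams $D$ and $E$ induce the same permutation, and the same
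pairs of lines cross in them, in the same directions. When we move
coefficients to the top, corresponding crossings contribute the same
factor. Thus $m_D=m_E$, and we must show that
\[
\tau_D-\tau_E=\ph_D-\ph_E+c_D.
\]
Expand each $\tau_\al$ as $\ph_\al+a_\al$. In case (i) there is
nothing to do. In case (ii), each of the two crossings fixes the
function $a_\al$ of the other, so the lower terms of $\tau_D$ and
$\tau_E$ agree.

In case (iii), we have $\tau_D=\ph_D+a_{ij}\ph_{D_0}$ and
$\tau_E=\ph_E+a_{ij}\ph_{E_0}$, where $D_0$ and $E_0$ are obtained by
deleting the solid crossing. If that crossing is not the middle one,
then $D_0=E_0$, since both show one line passing two parallel lines.
If it is the middle one, then $D_0$ and $E_0$ are bigons, with
$\ph_{D_0}=B_\al$ and $\ph_{E_0}=B_\al^{(i\,j)}$. This gives $c_D$.

In case (iv), number the three strands $1,2,3$, so that
$\tau_1=\ph_1+a_{12}$ and $\tau_2=\ph_2+a_{23}$. Using
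$\ph_1^2=B_{12}+a_{12}a_{21}$ and $\ph_2^2=B_{23}+a_{23}a_{32}$, we
find
\begin{align*}
\tau_1\tau_2\tau_1&=\ph_1\ph_2\ph_1+Y+a_{12}a_{13}\ph_2
 +(a_{12}a_{23}+a_{13}a_{21})\tau_1+a_{13}B_{12},\\
\tau_2\tau_1\tau_2&=\ph_2\ph_1\ph_2+Y+a_{13}a_{23}\ph_1
 +(a_{12}a_{23}+a_{13}a_{32})\tau_2+a_{13}B_{23},
\end{align*}
where $Y=a_{23}\ph_1\ph_2+a_{12}\ph_2\ph_1$. The first condition in
\eqref{eq:a} gives $a_{23}-a_{21}=a_{12}-a_{32}$. The second then
shows that the two expressions in parentheses are $a_{13}a_{23}$ and
$a_{12}a_{13}$. Subtracting leaves
$\ph_1\ph_2\ph_1-\ph_2\ph_1\ph_2+\partial_{13}B_{12}$, as required.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $(a,m)$ and $(a',m')$ be defined over $R$, and suppose that
$\omega_\al=m_\al/m'_\al$ lies in $R^\times$ for every $\al$. Then
there is an isomorphism $A(R)\cong A'(R)$ of their crossing algebras
that fixes $R$ and the $1_\Gamma$, and sends
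\begin{equation}\label{eq:map}
\tau_\al\mapsto\omega_\al\tau'_\al+(a_\al-\omega_\al a'_\al).
\end{equation}
\end{theorem}
\begin{proof}
The two sides of \eqref{eq:map} are equal in $L$, and
\[
a_\al-\omega_\al a_\al'=(a_\al+m_\al)-\omega_\al(a'_\al+m'_\al)\in R.
\]
Since $\omega_\al$ is a unit, $A^\circ(R)$ and $A'^\circ(R)$ are the
same subalgebra of $L$. By Lemma \ref{lem:relator}, $A(R)$ is its
quotient by the elements $m_D(\sigma_D-\sigma_E)$, and $A'(R)$ is its
quotient by the elements $m'_D(\sigma_D-\sigma_E)$. These generate the
same ideal, because $m_D\sim m_D'$.
\end{proof}

\subsection{Completions}
Let $(C,I)$ be $(C_H,I_H)$ or $(C_K,I_K)$. As in \cite[\S2]{Web20},
the {\bf completion} of $A(C)$ is $\varprojlim_p A(C)/(I^p)$, where
parentheses denote the two-sided ideal generated.

\begin{lemma}\label{lem:complete}
Let $N\subset C$ be an $S_n$-stable ideal such that $C/N^p\to R/N^pR$
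is bijective for $p=1,2$. Then $A(C)/(N)\to A(R)/(N)$ is an
isomorphism.
\end{lemma}
\begin{proof}
Define the inverse by fixing the $1_\Gamma$ and $\tau_\al$, and sending
$f\in R$ to its class in $R/NR=C/N$. Only \eqref{eq:dot} needs
checking. It is additive in $f$, it holds for $f\in C$, and
$R=C+N^2R$. For $f\in N^2R$, the elements $f$, $f^\al$ and
$\partial_{ij}f$ all lie in $NR$, the last by the rule
$\partial_{ij}(f_1f_2)=\partial_{ij}(f_1)f_2+f_1^{(i\,j)}\partial_{ij}(f_2)$.
So every term of the relation is sent to zero.
\end{proof}

\begin{corollary}\label{cor:iso}
Let $(a,m)$ be defined over $C_H$ and $(a',m')$ over $C_K$, with
$m_\al\sim m'_\al$ for all $\al$. Then \eqref{eq:map} and the identity
of $R$ give a topological isomorphism between the completions of
$A(C_H)$ and $A'(C_K)$.
\end{corollary}
\begin{proof}
Since $I_HR=I_KR$, Lemma \ref{lem:complete} and Theorem
\ref{thm:compare} give isomorphisms
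\[
A(C_H)/(I_H^p)\cong A(R)/(I_H^p)\cong A'(R)/(I_K^p)\cong A'(C_K)/(I_K^p),
\]
which are compatible as $p$ varies.
\end{proof}

\section{Type O}

It remains to recognize Webster's algebras as crossing algebras. In
type O there is one chamber, and the crossings are indexed by
$r=1,\dots,n-1$.

\subsection{Hecke algebras}
The {\bf affine Hecke algebra} is generated by $C_H$ and elements
$T_r$ satisfying the braid relations of $S_n$ and
\[
T_r^2=(\pq-1)T_r+\pq,\qquad
T_rf=f^{s_r}T_r+(1-\pq)X_{r+1}\frac{f-f^{s_r}}{X_r-X_{r+1}}.
\]
The last relation is Bernstein's form of $T_rX_rT_r=\pq X_{r+1}$ and
$T_rX_s=X_sT_r$ for $s\ne r,r+1$. Take
\begin{equation}\label{eq:HO}
a_{12}=\frac{(1-\pq)X_2}{X_1-X_2},\qquad
m_{12}=\frac{X_1-\pq X_2}{X_2-X_1}=-1-a_{12}.
\end{equation}
Condition \eqref{eq:a} holds, because
\[
a_{12}+a_{21}=\pq-1,\qquad
a_{23}-a_{21}=\frac{(1-\pq)X_2(X_1-X_3)}{(X_1-X_2)(X_2-X_3)}.
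\]
We have $B_{12}=\pq$, so the datum is defined over $C_H$ and every
$c_D$ vanishes. With $\tau_r=T_r$, the relations
\eqref{eq:dot}--\eqref{eq:move} are exactly those above.

\subsection{KLR algebras}
The deformed {\bf KLR algebra} \cite{KL,Rou} is generated by $C_K$ and
elements $\psi_r$. Put $B'_{ij}=(1-\delta_{ij})P_{ij}P_{ji}$. The
relations are $\psi_r\psi_s=\psi_s\psi_r$ for $|r-s|>1$ and
\begin{gather}
\psi_rf=f^{s_r}\psi_r+\delta_{r,r+1}\frac{f-f^{s_r}}{y_r-y_{r+1}}
\qquad(f\in C_K),\label{eq:KLRdot}\\
\psi_r^2=B'_{r,r+1},\qquad
\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}
=\delta_{r,r+2}\frac{B'_{r,r+1}-B'_{r+2,r+1}}{y_r-y_{r+2}}.\notag
\end{gather}
By the Leibniz rule, \eqref{eq:KLRdot} is equivalent to its usual
special cases $f=e_\Bu$ and $f=y_s$. Take
\begin{equation}\label{eq:KO}
a'_{12}=\frac{\delta_{12}}{y_1-y_2},\qquad m'_{12}=\frac{P_{12}}{\Delta_{21}}.
\end{equation}
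Condition \eqref{eq:a} holds because $a'_{12}+a'_{21}=0$, any two of
$\delta_{12},\delta_{13},\delta_{23}$ have the same product, and
\begin{equation}\label{eq:pf}
\frac1{y_1-y_2}\cdot\frac1{y_2-y_3}
=\frac1{y_1-y_3}\Big(\frac1{y_2-y_3}+\frac1{y_1-y_2}\Big).
\end{equation}
Where $u_1=u_2$ we have $m'_{12}=-a'_{12}$, since $q\neq1$. Elsewhere
$a'_{12}=0$ and $m'_{12}=P_{12}$. So the datum is defined over $C_K$,
its bigon function is $B'$, and $A'(C_K)$ is the KLR algebra.

\subsection{Isomorphisms}
Lemma \ref{lem:units} gives $m_{12}\sim m'_{12}$, so Corollary
\ref{cor:iso} proves Theorem \ref{thm:main}(1) in type O. With
$\omega_r=m_{r,r+1}/m'_{r,r+1}$, the map is
\[
T_re_\Bu\mapsto
\begin{cases}
(\omega_r\psi_r-1)e_\Bu& u_r=u_{r+1},\\
(\omega_r\psi_r+a_{r,r+1})e_\Bu& u_r\neq u_{r+1}.
\end{cases}
\]

\section{Type W}

\subsection{Type W Hecke algebras}
In the {\bf type W affine Hecke algebra}, the solid crossings and the
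$X_i$ satisfy the nilHecke relations, with
$\tau_rX_r-X_{r+1}\tau_r=1$. A bigon between strand $i$ and the ghost
of strand $j$ equals $X_i-\pq X_j$. The triple point pictured after
Definition \ref{def:A} has correction $-\pq$ for a strand between two
ghosts, and $1$ for a ghost between two strands. Dots pass through
ghosts, and all other moves hold without correction.

This is $A(C_H)$ for the datum
\begin{equation}\label{eq:HW}
a_{12}=\frac1{X_1-X_2},\qquad m_{12}=\frac1{X_2-X_1},\qquad
\text{ghost factor }X_i-\pq X_j.
\end{equation}
Indeed, \eqref{eq:a} follows from \eqref{eq:pf}, we have
$a_{12}+m_{12}=B_{12}=0$, and the operators $\partial_{j,j+1}$ and
$\partial_{i,i+1}$ send the ghost factor to $-\pq$ and $1$.

\subsection{Weighted KLR algebras}
In the {\bf weighted KLR algebra} \cite{Web19}, the solid crossings
satisfy \eqref{eq:KLRdot} and $\psi_r^2=1-\delta_{r,r+1}$. A bigon
between strand $i$ and the ghost of strand $j$ equals
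\[
P^-_{ij}=\langle y_j-y_i+\eta\mid u_i=qu_j\rangle.
\]
The pictured triple point has correction $1$ for strand $i$ between
the ghosts $j,j+1$ when $u_i=qu_j=qu_{j+1}$. It has correction $-1$
for ghost $j$ between the strands $i,i+1$ when $u_i=u_{i+1}=qu_j$. Dots
pass through ghosts, and there are no other corrections.

The two corrections are the divided differences of $P^-_{ij}$, so this
is $A'(C_K)$ for the datum
\begin{equation}\label{eq:KW}
a'_{12}=\frac{\delta_{12}}{y_1-y_2},\qquad m'_{12}=\frac1{\Delta_{21}},\qquad
\text{ghost factor }P^-_{ij},
\end{equation}
which has $a'_{12}+m'_{12}=B'_{12}=1-\delta_{12}$.

\subsection{Isomorphisms}
Since $P^-_{ij}\sim P_{ij}$, Lemma \ref{lem:units} and Corollary
\ref{cor:iso} prove Theorem \ref{thm:main}(1) in type W. Ghost
crossings in the chosen direction are rescaled by
$(X_i-\pq X_j)/P^-_{ij}$, their reverses are unchanged, and
\[
\tau_r\mapsto\frac{\Delta_{r+1,r}}{X_{r+1}-X_r}\,(\psi_r-1+\delta_{r,r+1}).
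\]

\section{Types F and WF}

\subsection{The algebras and their isomorphisms}
We pass from type O to type F, and from type W to type WF, by adding
red lines. A bigon between strand $i$ and the red line at $\vartheta$
equals
\begin{equation}\label{eq:red}
\rho_i=\prod_{\vartheta_k=\vartheta}(X_i-\PQ_k)
\qquad\text{or}\qquad
\rho'_i=\prod_{\vartheta_k=\vartheta}\Lambda_{ik}
\end{equation}
on the Hecke or KLR side respectively. Dots pass through red lines.
The only new move with a correction is that of a red line between the
strands $r,r+1$, where the correction is $\partial_{r,r+1}\rho_r$ or
$\partial'_{r,r+1}\rho'_r$. (In type F, Webster draws $T_r+1$ as the
crossing. This adds $\rho_r-\rho_{r+1}$ to the correction, and gives
his expression $(X_r-\pq X_{r+1})(\rho_r-\rho_{r+1})/(X_r-X_{r+1})$.)

These four algebras are therefore the crossing algebras of the data
\eqref{eq:HO}, \eqref{eq:KO}, \eqref{eq:HW} and \eqref{eq:KW}, with
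the red factors \eqref{eq:red} adjoined. Lemma \ref{lem:units} gives
$\rho_i\sim\rho'_i$, so Corollary \ref{cor:iso} applies. Red crossings
in the chosen direction are rescaled by $\rho_i/\rho'_i$, and the
other formulas are as before. This completes the proof of Theorem
\ref{thm:main}(1).

\begin{remark}
The displayed conventions of \cite{Web20} vary slightly from place to
place, so we record our reading. The sign of $\psi_r$ is that of the
pictures there. The type F crossing is $T_r+1$, as in the polynomial
representation there. The KLR triple point corrections are divided
differences of the bigons, and triple points that are not drawn have
no correction, as in \cite{Web19}. The choice $b=e^{-y}$, $\eta=-h$
gives the printed signs of $h$ and $\Bz$ in types O and F. The choice
$b=e^y$, $\eta=h$ gives them in types W and WF, except that in type WF
the printed $Q_ke^{-z_k}$ must be read as $Q_ke^{z_k}$.
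\end{remark}

\subsection{Cyclotomic and steadied quotients}
Let $\ell\geq1$. In types F and WF, a chamber is {\bf unsteady} if some
nonempty set of strands can be translated arbitrarily far to the left
without meeting a wall. In type F, this means that a strand lies left
of all the red lines. In type WF, it means that a group of strands
lies left of all the red lines, and more than $|g|$ to the left of the
other strands. The {\bf steadied quotient} kills $1_\Gamma$ for every
unsteady $\Gamma$. In type O, the {\bf cyclotomic quotient} kills
$\prod_k(X_1-\PQ_k)$ on the Hecke side and $\prod_k\Lambda_{1k}$ on
the KLR side.

We denote any of these quotients by a bar. For every $U$, Theorem
\ref{thm:compare} and Lemma \ref{lem:units} give
\begin{equation}\label{eq:bar}
\bar A(R)\cong\bar A'(R).
\end{equation}
We must show that $R$ can be replaced by $C_H$ on the left and by
$C_K$ on the right.

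\begin{lemma}\label{lem:spectrum}
Some power of $\prod_{k,\,|j|<n}(x-\pq^j\PQ_k)$ vanishes at
$X_1,\dots,X_n$ in $\bar A(C_H)$. Some power of
$\prod_{k,\,|j|<n}(x-z_k-j\eta)$ vanishes at $y_1,\dots,y_n$ in
$\bar A'(C_K)$.
\end{lemma}
\begin{proof}
We begin on the Hecke side. Put $\theta_\al=\tau_\al$ for mixed $\al$,
and $\theta_\al=d_{r+1,r}(\tau_\al-a_\al)$ for solid $\al$. These
elements lie in $A^\circ(C_H)$. In $L$, the element $\theta_\al$ is
$\sigma_\al$ multiplied by $1$, by some $X_i-\pq X_j$, or by a red
factor.

Fix a chamber $\Gamma$ and a nonempty set $M$ of strands. Starting
from a generic point of $\Gamma$, translate $M$ to the left until no
walls remain ahead. Let $w$ be the resulting word and $\bar w$ its
reverse. By Lemma \ref{lem:free}, we have
$\theta_{\bar w}\theta_w=f_M1_\Gamma$, where $f_M$ is a product of
factors
\[
X_i-\PQ_k,\qquad X_i-\pq X_{i'},\qquad X_{i'}-\pq X_i
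\qquad(i\in M,\ i'\notin M).
\]
In types F and WF, the word $w$ ends in an unsteady chamber, so
$f_M1_\Gamma=0$ in the quotient. In type O, we reach the same
conclusion by inserting $\prod_k(X_1-\PQ_k)$ between $\theta_{\bar w}$
and $\theta_w$, since the leftmost strand at that height belongs to
$M$.

Let $\mathfrak p\subset C_H$ be a prime containing every $f_M$. Let
$M_t$ be the set of those $i$ for which
$X_i-\pq^j\PQ_k\notin\mathfrak p$ for all $k$ and all $|j|<t$. Then
$\{1,\dots,n\}=M_0\supset M_1\supset\cdots$. If $M_t$ is nonempty, some
factor of $f_{M_t}$ lies in $\mathfrak p$, and the index $i\in M_t$ of
that factor is not in $M_{t+1}$. Hence $M_n=\emptyset$. Thus each
$\prod_{k,\,|j|<n}(X_i-\pq^j\PQ_k)$ lies in every such prime, and so
has a power in the ideal generated by the $f_M$. This power kills
$1_\Gamma$, and there are finitely many chambers.

On the KLR side, the factors of $f_M$ are $\Lambda_{ik}$, $P_{ii'}$ and
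$P_{i'i}$, up to units of $C_K$. Modulo a prime exactly one $e_\Bu$
survives, and each factor becomes $1$, $y_i-z_k$ or
$\pm(y_i-y_{i'}\pm\eta)$. The same argument applies, with
$y_i-z_k-j\eta$ in place of $X_i-\pq^j\PQ_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $(C,I)$ be $(C_H,I_H)$ or $(C_K,I_K)$, and let $\chi$ be the monic
polynomial supplied by Lemma \ref{lem:spectrum}. Let $N\subset C$ be
generated by the $\chi(X_i)$ or the $\chi(y_i)$ respectively. Then
$C/N^p$ is a finite $\KK$-module, so it is $(h,\Bz)$-adically
complete. Modulo $(h,\Bz)$, the roots of $\chi$ lie in $U$ on the Hecke
side, by hypothesis, and are $0$ on the KLR side. So a power of $I$
lies in $(h,\Bz)+N^p$, and $C/N^p$ is $I$-adically complete. As $C$ is
Noetherian, this says that $C/N^p=R/N^pR$.

The ideal $N$ vanishes in the quotient over $C$, and hence in the
quotient over $R$. Lemma \ref{lem:complete} now gives
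$\bar A(C_H)\cong\bar A(R)$ and $\bar A'(C_K)\cong\bar A'(R)$, and
\eqref{eq:bar} finishes the proof.
\end{proof}

\section{Other descriptions of the topology}

The KLR algebras are already defined over $\kk[h,\Bz]$, and passing to
this form does not change their quotients by $(I_K^p)$. They are then
graded, with $h,z_k,y_i$ of degree $2$ and with labelled crossings
homogeneous. In \cite{Web20} they are sometimes completed by degree.
We check that this makes no difference.

\begin{proposition}
In each of the eight algebras $A$, the left ideals $AI^p$ define the
same topology as the ideals $(I^p)$. In particular, completion
commutes with truncation by the $1_\Gamma$. For the KLR algebras over
$\kk[h,\Bz]$, this topology is also defined by the subspaces
$A_{\geq p}$.
\end{proposition}
\begin{proof}
Let $t_i$ be $\prod_{u\in U}(X_i-u)$ or $y_i$. The elements $h$, $z_k$
and the elementary symmetric functions of the $t_i$ are central, by
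\eqref{eq:dot}. Let $Z$ be the $\kk$-algebra they generate, and $I_0$
the ideal they generate in the coefficient ring. Since $t_i^n\in I_0$,
we have $I^{n^2}\subset I_0\subset I$. Both topologies in the first
claim are therefore defined by the two-sided ideals $AI_0^p$.

For the last claim it is enough to show that $A$ is a finite
$Z$-module. For then the lowest degree of $AI_0^p$ tends to infinity
with $p$, while each $A/AI_0^p$ is finite dimensional. The coefficient
ring is finite over $Z$, so we need only bound the length of the words
in a spanning set. We use the standard straightening of galleries
(compare \cite{Del}).

Fix a point $x$ in a chamber, and call the word of a generic segment
from $x$ in $\R^n$ {\bf straight}. Its length is at most the number of
walls. We claim that every word starting in this chamber is, modulo
multiples of shorter words, zero or straight. By induction, consider
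$\al w$, where $w$ comes from a segment $[x,x']$. Move $x'$
generically within its convex region until it is close to a generic
point of the facet $\al$. This changes $w$ by moves, and so changes
$\tau_w$ only by shorter terms. If the wall of $\al$ separates $x$
from $x'$, then $w$ now ends with $\bar\al$, and \eqref{eq:bigon}
shortens $\tau_\al\tau_w$. Otherwise, prolonging the segment shows
that $\al w$ is straight.
\end{proof}

\end{document}
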